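\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\cs}{\Upsilon}
\newcommand{\dcs}{d_\Upsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sine}{\mathsf{Sine}}
\newcommand{\Airy}{\mathsf{Airy}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Curvature bounds with and without interaction]{Curvature bounds for configuration spaces with and without interaction}
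\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $\beta>0$, the infinite Dyson Brownian motion in the bulk and at the soft edge is the gradient flow of the entropy, in the sense of the Evolution Variational Inequality for the Wasserstein distance over the configuration space. This follows from a curvature bound for all log-concave point processes on the line. For independent particles we prove the inequality over an arbitrary $\RCD(K,\infty)$ base space.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,m)$ be a metric measure space and let $\cs$ be the set of point measures on $X$ that are finite on bounded sets. It carries the extended distance
\[
\dcs^2(\gamma,\eta)=\inf\Big\{\sum_i d^2(x_i,y_i)\ :\ \gamma=\sum_i\delta_{x_i},\ \eta=\sum_i\delta_{y_i}\Big\},
\]
and we write $W_2$ for the associated $L^2$-transportation distance on $\cP(\cs)$. A point process $\Pi\in\cP(\cs)$ determines a relative entropy $\ent=\ent(\cdot|\Pi)$ and a Dirichlet form $\cE(F)=\int|\nabla F|^2\dd\Pi$. The heat semigroup $T_t$ of $\cE$ describes Brownian particles with equilibrium $\Pi$. It acts on measures by $H_t(f\Pi)=(T_tf)\Pi$.

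Let $\cP_e$ be the set of measures at finite distance from some element of $D(\ent)=\{\ent<\infty\}$. Given $D(\ent)\subset\mathcal Q\subset\cP_e$, we say that \emph{the heat flow satisfies $\EVI_K$ on $\mathcal Q$} if $H_t$ extends to a semigroup on $\mathcal Q$ with the following properties for all $\mu,\nu\in\mathcal Q$.
\begin{itemize}
\item $H_t\mu\in D(\ent)$ and $W_2(H_t\mu,\mu)<\infty$ for $t>0$, and $W_2(H_t\mu,\mu)\to0$ as $t\to0$.
\item $W_2(H_t\mu,H_t\nu)\le e^{-Kt}W_2(\mu,\nu)$.
\item For all $t>0$ and all $\sigma\in D(\ent)$ with $W_2(\mu,\sigma)<\infty$,
\begin{equation}\label{eq:evi}
\frac{\mathrm d^+}{\mathrm dt}\frac12W_2^2(H_t\mu,\sigma)+\frac K2W_2^2(H_t\mu,\sigma)\le\ent(\sigma)-\ent(H_t\mu).
\end{equation}
\end{itemize}
This expresses both a lower bound $K$ on the Ricci curvature of $(\cs,\dcs,\Pi)$ and the fact that the heat flow is the gradient flow of the entropy. The set $\cP_e$ is the largest one on which \eqref{eq:evi} makes sense.

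{\sc Erbar--Huesmann} \cite{EH} proved $\EVI_K$ for the Poisson measure over a manifold with $\mathrm{Ric}\ge K$. They asked for two extensions: to weighted manifolds, and to interacting particles. Our first result shows that no hypothesis on the base space is needed besides the curvature bound.

\begin{theorem}\label{thm:poisson}
Let $(X,d,m)$ be an $\RCD(K,\infty)$ space and let $\Pi$ be the Poisson measure with intensity $m$. Then the heat flow satisfies $\EVI_K$ on $\cP_e$.
\end{theorem}

This covers all complete weighted manifolds with $\mathrm{Ric}+\mathrm{Hess}\,V\ge K$, as well as base spaces that are not locally compact.

Our main results concern interacting particles on $X=\R$. A simple point process is \emph{one-sided} if almost surely its points form a sequence $x_1<x_2<\cdots$. In this case let $\lambda_k$ be the law of $(x_1,\dots,x_k)$. It is \emph{two-sided} if almost surely its points form an increasing sequence $(x_i)_{i\in\mathbb Z}$. In this case let $\lambda_k$ be the intensity of blocks of $k$ consecutive points,
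\[
\lambda_k(A)=\int\#\{i:(x_{i+1},\dots,x_{i+k})\in A\}\dd\Pi .
\]
We call a process of either kind \emph{log-concave} if every $\lambda_k$ has a log-concave density. Stationary renewal processes with a log-concave spacing density, such as the hard rod gas, are simple examples.

\begin{theorem}\label{thm:lc}
For every log-concave point process on $\R$, the heat flow satisfies $\EVI_0$ on the $W_2$-closure $\overline{D(\ent)}$.
\end{theorem}

We apply this to the bulk limit $\Sine_\beta$ and the soft edge limit $\Airy_\beta$ of the Gaussian $\beta$-ensemble.

\begin{theorem}\label{thm:dyson}
Let $\beta>0$, and let $\Pi=\Sine_\beta$ or $\Pi=\Airy_\beta$.
\begin{enumerate}
\item[(i)] $\Pi$ is log-concave, the form $\int|\nabla F|^2\dd\Pi$ is closable on local test functions, and the heat flow of its closure satisfies $\EVI_0$ on $\cP_e$.
\item[(ii)] The rescaled stationary $N$-particle Dyson Brownian motion converges in finite-dimensional distributions to the stationary Markov process on $\cs$ with semigroup $T_t$.
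\end{enumerate}
\end{theorem}

Part (ii) identifies the gradient flow in (i) with the limit of the finite particle dynamics, also in the regime $\beta<1$ where particles collide.

\begin{corollary}\label{cor:convex}
In the setting of Theorem \ref{thm:poisson}, and with $K=0$ in that of Theorem \ref{thm:dyson}, every $W_2$-geodesic $(\mu_s)_{s\in[0,1]}$ with endpoints in $D(\ent)$ satisfies
\[
\ent(\mu_s)\le(1-s)\ent(\mu_0)+s\ent(\mu_1)-\frac K2s(1-s)W_2^2(\mu_0,\mu_1).
\]
\end{corollary}

The idea behind Theorem \ref{thm:lc} is to approximate $\Pi$ by its own marginals. A stationary process has no labeling that is compatible with transport, because labels jump when a particle crosses the origin. We therefore choose at random one of the $2n$ increasing labelings with $x_{-n}<0\le x_n$. This constraint is convex, so log-concavity survives, and any given transport respects it with probability tending to one. The argument uses the order of $\R$, and we make no claim about interactions in higher dimensions.

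\subsection*{Connection to the literature}
The geometry of $\cs$ was introduced by {\sc Albeverio--Kondratiev--R\"ockner} \cite{AKR}. {\sc Dello Schiavo--Suzuki} \cite{DS} extended the gradient estimate of \cite{EH} to general diffusion spaces, including weighted manifolds, and the EVI to $\RCD^*(K,N)$ base spaces with $N<\infty$. Theorem \ref{thm:poisson} removes the dimension bound. As in \cite{EH}, its proof rests on the action estimate of {\sc Ambrosio--Gigli--Savar\'e} \cite{AGS3}. The identification of the semigroup through exponential functions follows \cite{AKR,DS}.

For $\Sine_\beta$, {\sc Suzuki} \cite{Su1} constructed a Dirichlet form satisfying the Bakry--\'Emery estimate. By \cite{AES} this gives an EVI for a dynamical distance built from that form, in place of $W_2$. The closest earlier result is \cite[Thm.~A]{Su2}, which proves \eqref{eq:evi} for $\Sine_2$ and $\Airy_2$ through a criterion that requires the convergence of finite particle heat kernels. Theorem \ref{thm:dyson} extends it to all $\beta>0$ and uses no information on the dynamics.

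Log-concavity of $\beta$-ensembles on the Weyl chamber is classical; see \cite{BKM} for its consequences at the edge. Passing to the limit in an EVI by lower semicontinuity is an idea we take from {\sc Ambrosio--Savar\'e--Zambotti} \cite{ASZ}. {\sc Suzuki--Yokota} \cite{SY} proved stability of the EVI under inverse limits, and the one-sided case of Theorem \ref{thm:lc} is close to their setting.

Limits of Dyson Brownian motion have been obtained by other methods in the bulk for $\beta\ge1$ \cite{Ts,AL}, and at the edge, where the limit is the Airy$_\beta$ line ensemble \cite{La,GXZ,HZ}. What Theorem \ref{thm:dyson}(ii) adds there is the identification with the heat semigroup. We claim no novelty for closability, nor for Lemma \ref{lem:local}; see \cite{DHLM,AS} for $\Sine_\beta$ and \cite{SOs} for related results on both families.

\subsection*{Outline}
Section \ref{sec:prelim} reduces the EVI to two integrated estimates. These are proved for Poisson measures in Section \ref{sec:poisson} and for log-concave processes in Section \ref{sec:lc}. Section \ref{sec:dyson} treats $\Sine_\beta$ and $\Airy_\beta$. Two approximation lemmas are proved in the Appendix.

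\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport on configuration space}
Let $(X,d)$ be complete and separable, and let $m$ have full support and be finite on bounded sets. We give $\cs$ the vague topology, defined by bounded continuous functions with bounded support. It is Polish. We write $l((x_i)_i)=\sum_i\delta_{x_i}$, and $\gamma_B$ for the restriction of $\gamma$ to $B$.

The distance $\dcs$ is lower semicontinuous, and it is attained when finite. Indeed, in a sequence of matchings of bounded cost, the partners of the points of a bounded set stay in a bounded set. A diagonal argument then gives a limit matching, and Fatou's lemma applies. Optimal matchings, and later curves, are chosen measurably by the Jankov--von Neumann theorem.

It follows that $W_2$ is attained and weakly lower semicontinuous. Convergence in $W_2$ implies weak convergence. We also use that relative entropy is jointly weakly lower semicontinuous, decreases under push-forward, and has tight sublevel sets.

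Let $|DF|$ denote the local Lipschitz constant of $F$. For $\varphi\in C_b(\cs)$ and $s>0$ put $Q_s\varphi(\gamma)=\inf_\eta\{\varphi(\eta)+\dcs^2(\gamma,\eta)/2s\}$. This function is bounded, universally measurable and $\dcs$-Lipschitz. It is locally Lipschitz in $s$, uniformly in $\gamma$, and by \cite[Sec.~3]{AGS1}
\begin{equation}\label{eq:HJ}
\partial_s^+Q_s\varphi+\tfrac12|DQ_s\varphi|^2\le0 .
\end{equation}
Kantorovich duality for lower semicontinuous costs reads
\begin{equation}\label{eq:dual}
\tfrac12W_2^2(\nu_0,\nu_1)=\sup_{\varphi\in C_b(\cs)}\Big\{\int Q_1\varphi\dd\nu_1-\int\varphi\dd\nu_0\Big\}.
\end{equation}

\subsection{EVI and geodesic convexity}
Put $c_K(t)=\int_0^1e^{-2Kst}\dd s=1-Kt+O(t^2)$.

\begin{proposition}\label{prop:reduce}
Assume that for all $\mu\ll\Pi$, $\sigma\in D(\ent)$ and $t>0$,
\begin{align}
W_2(H_t\mu,H_t\sigma)&\le e^{-Kt}W_2(\mu,\sigma),\label{eq:C}\\
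\tfrac12W_2^2(H_t\mu,\sigma)+t\ent(H_t\mu)&\le\tfrac12c_K(t)W_2^2(\mu,\sigma)+t\ent(\sigma).\label{eq:A}
\end{align}
Then the heat flow satisfies $\EVI_K$ on $\overline{D(\ent)}$, and $\ent$ is $K$-convex along every geodesic in this set with endpoints in $D(\ent)$.
\end{proposition}

\begin{proof}
Let $\mu_j\in D(\ent)$ converge to $\mu$ in $W_2$. By \eqref{eq:A} the measures $H_t\mu_j$ have bounded entropy, so they have a weak limit point $\nu$. By \eqref{eq:C} and lower semicontinuity, $W_2(\nu,H_t\mu_j)\le e^{-Kt}W_2(\mu,\mu_j)\to0$. Define $H_t\mu=\nu$. The semigroup property, \eqref{eq:C} and \eqref{eq:A} pass to this extension.

Taking $\sigma=\mu$ in \eqref{eq:A} gives continuity at $t=0$ on $D(\ent)$, and \eqref{eq:C} extends it to the closure. To get \eqref{eq:evi}, apply \eqref{eq:A} to $H_t\mu$ with time step $h$, divide by $h$, and let $h\to0$, using lower semicontinuity of $\ent$.

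For convexity we argue as in \cite{DaS}. Apply \eqref{eq:A} to $\mu_s$ with $\sigma=\mu_0$ and $\sigma=\mu_1$, and add with weights $1-s$ and $s$. Every $\nu$ satisfies $(1-s)W_2^2(\nu,\mu_0)+sW_2^2(\nu,\mu_1)\ge s(1-s)W_2^2(\mu_0,\mu_1)$, with equality for $\nu=\mu_s$. Dividing by $t$ and letting $t\to0$ gives the claim.
\end{proof}

The next lemma replaces \cite[Lem.~5.1]{EH} and requires no volume estimate. It is proved in the Appendix.

\begin{lemma}\label{lem:dense}
Assume that, for a sequence of open balls $B$ increasing to $X$, the conditional law under $\Pi$ of $\gamma_B$, given $\gamma_{B^c}$ and $k=\gamma(B)$, is almost surely equivalent to $l_\#(m|_B)^{\otimes k}$. Then $\overline{D(\ent)}=\cP_e$.
\end{lemma}

\section{Independent particles}\label{sec:poisson}

In this section $X$ is an $\RCD(K,\infty)$ space and $\Pi$ is the Poisson measure. We use the following facts, in which $|\nabla G|$ is the minimal weak upper gradient.
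\begin{enumerate}
\item[(R1)] $X$ is a length space. Its heat semigroup $P_t=e^{t\Delta}$ is given by $m$-symmetric Markov kernels $p_t(x,\cdot)\ll m$, defined for every $x$, and $W_2(p_t(x,\cdot),p_t(y,\cdot))\le e^{-Kt}d(x,y)$ \cite{AGS2,AGMR}.
\item[(R2)] $X^n$ is $\RCD(K,\infty)$, its heat kernel is the product kernel, and $|\nabla G|^2=\sum_i|\nabla_iG|^2$ almost everywhere \cite{AGS2,AGS3}.
\item[(R3)] If $G$ is bounded and Lipschitz, then so is $P_tG$, and $|DP_tG|\le e^{-Kt}P_t|\nabla G|$ everywhere \cite{Sa}.
\item[(R4)] $(P_tG(x))^2\le e^{C_td^2(x,y)}P_tG^2(y)$ for bounded Borel $G$, where $C_t=K/(e^{2Kt}-1)$, read as $1/2t$ if $K=0$ \cite{Li}.
\end{enumerate}
We also use Mecke's formula $\int\sum_{x\in\gamma}h(\gamma-\delta_x,x)\dd\Pi=\iint h\dd m\dd\Pi$.

\subsection{The heat semigroup}
Move the points of $\gamma$ independently according to $p_t$. Let $\Theta_t$ be the set of $\gamma$ for which the result lies in $\cs$ almost surely. For such $\gamma$ let $\tilde T_tF(\gamma)$ be the expected value of $F$ at the result. Under $\Pi$, the pairs of initial and final positions form a Poisson process with the symmetric intensity $m(\mathrm dx)p_t(x,\mathrm dy)$. Hence $\Pi(\Theta_t)=1$, and $\tilde T_t$ is a symmetric Markov semigroup on $L^2(\Pi)$.

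\begin{lemma}\label{lem:harnack}
If $\gamma\in\Theta_t$ and $\dcs(\gamma,\eta)<\infty$, then $\eta\in\Theta_t$, and for bounded Borel $F$
\[
|\tilde T_tF(\eta)-\tilde T_tF(\gamma)|^2\le\big(e^{C_t\dcs^2(\gamma,\eta)}-1\big)\,\tilde T_tF^2(\gamma).
\]
\end{lemma}

\begin{proof}
Let $(x_i,y_i)_i$ be an optimal matching. By (R4), $p_t(y_i,\cdot)$ has a density with respect to $p_t(x_i,\cdot)$ whose second moment is at most $e^{C_td^2(x_i,y_i)}$. The partial products of these densities form an $L^2$-bounded martingale. Thus $\bigotimes p_t(y_i,\cdot)$ has a density with respect to $\bigotimes p_t(x_i,\cdot)$, with variance at most $e^{C_t\dcs^2(\gamma,\eta)}-1$. Now use Cauchy--Schwarz.
\end{proof}

Put $F_\gamma(x)=F(\gamma+\delta_x)$. Let $\cF$ be the set of $F\in L^2(\Pi)$ such that $F_\gamma\in W^{1,2}_{loc}(X)$ for almost every $\gamma$ and
\[
\cE(F):=\iint|\nabla F_\gamma|^2\dd m\dd\Pi<\infty .
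\]
Here ``loc'' refers to bounded sets. For bounded $B$, Mecke's formula gives $\iint_B(1+\gamma(B))^{-1}F_\gamma^2\dd m\dd\Pi\le\|F\|_2^2$. So $\cE$ is well defined on classes, and it inherits closedness from the energy on $X$. It is a Dirichlet form with $\cE(F)=\int\Gamma(F)\dd\Pi$, where
\[
\Gamma(F)(\gamma)=\sum_{x\in\gamma}|\nabla F_{\gamma-\delta_x}|^2(x)
\]
obeys the chain rule. A \emph{cylinder function} is a function $g(\gamma(\varphi_1),\dots,\gamma(\varphi_k))$ with $g\in C_b^\infty$ and $\varphi_i$ Lipschitz with bounded support. The next result shows in particular that $\cE$ is the usual form, the closure of its restriction to cylinder functions.

\begin{proposition}\label{prop:sg}
The semigroup $T_t$ of $\cE$ equals $\tilde T_t$, and cylinder functions are dense in $\cF$. Every bounded, universally measurable, $\dcs$-Lipschitz $F$ lies in $\cF$ and satisfies $\Gamma(F)\le|DF|^2$ almost everywhere.
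\end{proposition}

\begin{proof}
Consider the functions $u=\int\vartheta(r)P_rv\dd r$, where $\vartheta\in C_c^\infty(0,\infty)$ is a probability density and $v\ge0$ is Lipschitz with bounded support and $\sup v<1$. This class is invariant under $P_t$. By (R3) and integration by parts in $r$, the functions $u,|\nabla u|,\Delta u,\Delta^2u$ lie in $L^1\cap L^\infty$.

Let $\mathcal D$ be the span of the functions $E_u(\gamma)=\prod_{x\in\gamma}(1-u(x))$. It is dense in $L^2(\Pi)$, since its closure contains the multiplicative family $(E_v)_v$, which generates the $\sigma$-algebra. We have $\tilde T_tE_u=E_{P_tu}$, so $\tilde T_t$ is strongly continuous and preserves $\mathcal D$. Put
\[
AE_u(\gamma)=-\sum_{x\in\gamma}\Delta u(x)E_u(\gamma-\delta_x).
\]
Then $|E_{P_tu}-E_u-tAE_u|\le\gamma(|P_tu-u|)^2+\gamma(|P_tu-u-t\Delta u|)$, which is $O(t^2)$ in $L^2(\Pi)$. Thus $\mathcal D$ is a core for the generator of $\tilde T_t$, which acts on it as $A$.

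For bounded $F\in\cF$ we integrate by parts on $X$. Cut-offs cause no error in the limit, because $|\nabla u|,\Delta u\in L^1$. With Mecke's formula we get
\[
\cE(F,E_u)=\int E_u(\gamma)\int F_\gamma\,\Delta u\dd m\dd\Pi=-\int F\,AE_u\dd\Pi .
\]
By truncation this holds for all $F\in\cF$. So the generator of $\cE$ extends that of $\tilde T_t$, and the two coincide since both are self-adjoint. In particular $\mathcal D$ is dense in $\cF$. For $1$-Lipschitz cut-offs $\chi$ equal to $1$ on larger and larger balls, the cylinder functions $E_{\chi u}$ converge to $E_u$ in $\cF$. This gives the density statement.

For the last claim, condition on $\gamma_{B^c}=\eta$ and $\gamma(B)=n$ for a ball $B$. The function $G(z)=F(\eta+l(z))$ is Lipschitz on $X^n$, so (R2) gives $\sum_i|\nabla_iG|^2\le|DG|^2\le|DF|^2$ almost everywhere. Let $B\uparrow X$.
\end{proof}

For a measure concentrated on $\Theta_t$ we now define $H_t$ through the kernel of $\tilde T_t$.

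\subsection{Action estimate}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Lemma \ref{lem:dense} applies to $\Pi$, so it suffices to prove \eqref{eq:C} and \eqref{eq:A} for $\mu\ll\Pi$ and $\sigma=g\Pi\in D(\ent)$ at finite distance. Choose random sequences with $l((x_i))\sim\mu$ and $l((y_i))\sim\sigma$ such that $\ell^2=\sum d^2(x_i,y_i)$ has mean $W_2^2(\mu,\sigma)$. Coupling $p_t(x_i,\cdot)$ and $p_t(y_i,\cdot)$ optimally, independently over $i$, gives \eqref{eq:C} by (R1). We prove \eqref{eq:A} for any such pair of random sequences, with $\E\ell^2$ in place of $W_2^2(\mu,\sigma)$.

\emph{Step 1: reductions.} Replace both sequences by one and the same independent Poisson sample if $\ell>M$, if $g(l((y_i)))>M$, or if an independent event of probability $\delta$ occurs. Then replace $x_i$ by $y_i$ for $i>n$. These changes do not increase $\ell$. Let first $n\to\infty$, and then $M\to\infty$ and $\delta\to0$. By Lemma \ref{lem:harnack}, the modified $\sigma$ and $H_t\mu$ converge in total variation to the original ones. The entropy of $\sigma$ converges too, since the modified densities are at most $g+1$. By lower semicontinuity of the left side of \eqref{eq:A}, it is enough to treat the modified sequences.

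Join the at most $n$ moving points by an almost minimizing curve in the product space. This gives a random curve $(\gamma_s)_{s\in[0,1]}$ with laws $\mu_s$, where $\mu_0=\sigma$ and $\mu_1=\mu$. After multiplying $\ell$ by a constant arbitrarily close to $1$, its speed is at most $\ell$. Since $\ell$ and $g$ are now bounded, Lemma \ref{lem:harnack} gives
\begin{equation}\label{eq:L2}
\E\,\tilde T_r|F|(\gamma_s)\le C(r)\|F\|_2\qquad(r>0,\ s\in[0,1]).
\end{equation}
So $H_r\mu_s$ has a density that is bounded in $L^2(\Pi)$ uniformly in $s$. This density is at least $\delta$.

\emph{Step 2: speed of the regularized curve.} We claim that for $F\in\cF$, $r>0$ and $a<b$,
\begin{equation}\label{eq:speed}
\Big|\int F\dd(H_r\mu_b-H_r\mu_a)\Big|\le e^{-Kr}\int_a^b\E\Big[\ell\,\tilde T_r\sqrt{\Gamma(F)}(\gamma_s)\Big]\dd s .
\end{equation}
By \eqref{eq:L2} both sides are continuous on $\cF$, so we may take $F$ to be a cylinder function. Fix the curve, and let $\eta$ be the configuration reached after diffusion time $r$ by the points with $i>n$. The function $G(z)=F(\eta+l(z))$ is bounded and Lipschitz on $X^n$, and $|\nabla G|^2(z)\le\Gamma(F)(\eta+l(z))$ almost everywhere by (R2). Apply (R3) on $X^n$, integrate along the curve and take expectations. This proves \eqref{eq:speed}.

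The integrand in \eqref{eq:speed} is continuous in $s$. If $\sqrt{\Gamma(F)}$ is replaced by a bounded function this follows from Lemma \ref{lem:harnack}, and \eqref{eq:L2} extends it to all of $L^2(\Pi)$.

Fix $\eps>0$ and write $H_\eps\mu_s=f_s\Pi$ and $\rho_s=T_{st}f_s$. Use \eqref{eq:speed} with $r=\eps/2$ and $F=T_{\eps/2}G$. Since $\cE(F)\le\|G\|_2^2/\eps$, the curve $f_s$ is Lipschitz in $L^2(\Pi)$. It is also bounded in the domain of the generator $A$. So $\rho_s$ is Lipschitz in $L^2(\Pi)$, and $\dot\rho_s=T_{st}\dot f_s+tA\rho_s$ wherever $\dot f_s$ exists. At such $s$, \eqref{eq:speed} with $r=\eps+st$ and the inequalities of Jensen and Young give, for all $F\in\cF$,
\begin{equation}\label{eq:young}
\int F\,T_{st}\dot f_s\dd\Pi\le\frac12e^{-2K(\eps+st)}\E\ell^2+\frac12\int\Gamma(F)\rho_s\dd\Pi .
\end{equation}

\emph{Step 3: conclusion.} Let $\varphi\in C_b(\cs)$ and $F_s=Q_s\varphi+t\log\rho_s$. Since $\rho_s\ge\delta$, we have $F_s\in\cF$, all integrals below are finite, and the entropy may be differentiated along $\rho_s$. By \eqref{eq:HJ}, Proposition \ref{prop:sg} and \eqref{eq:young}, for almost every $s$,
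\begin{align*}
&\frac{\mathrm d}{\mathrm ds}\int F_s\rho_s\dd\Pi-\frac12e^{-2K(\eps+st)}\E\ell^2\\
&\qquad\le\int\Big[-\frac12\Gamma(Q_s\varphi)+\frac12\Gamma(F_s)-t\,\Gamma(F_s,\log\rho_s)\Big]\rho_s\dd\Pi\\
&\qquad=-\frac{t^2}2\int\Gamma(\log\rho_s)\rho_s\dd\Pi\le0 .
\end{align*}
The function being differentiated is Lipschitz on $[a,1]$ for $a>0$. Integrate over $[a,1]$, use $Q_a\varphi\le\varphi$, and let $a\to0$. By \eqref{eq:dual},
\[
\tfrac12W_2^2(H_{t+\eps}\mu,H_\eps\sigma)+t\ent(H_{t+\eps}\mu)\le\tfrac12e^{-2K\eps}c_K(t)\E\ell^2+t\ent(H_\eps\sigma).
\]
Since $\ent(H_\eps\sigma)\le\ent(\sigma)$, letting $\eps\to0$ finishes the proof.
\end{proof}

\section{Log-concave point processes}\label{sec:lc}

\subsection{The Dirichlet form}
From now on $X=\R$ and $\WW_k=\{y\in\R^k:y_1<\dots<y_k\}$. We regard a function $F$ on $\cs$ also as the function $F\circ l$ on $\R^k$.

Let $\cC$ be the algebra of \emph{local test functions}. These are the bounded $F$ that depend only on the points in some bounded interval and are $C^1$ on each $\overline{\WW}_k$, with gradient bounded uniformly in $k$. For such $F$, both $F$ and $|\nabla F|^2=\sum_i(\partial_iF)^2$ are bounded and vaguely continuous. The algebra contains $e^{-\gamma(\varphi^2)}$ for $\varphi\in C_c^\infty(\R)$. It is therefore dense in $L^2(\Pi)$ and determines weak convergence in $\cP(\cs)$.

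We define $\cE$ as the lower semicontinuous envelope in $L^2(\Pi)$ of $\int|\nabla F|^2\dd\Pi$, $F\in\cC$. It is a Dirichlet form with $\cE(1)=0$, and it is the closure whenever the form on $\cC$ is closable.

We use the following result from \cite{ASZ}. Let $\mathfrak m$ be a probability measure on $\R^k$ with log-concave density. Then $\int|\nabla u|^2\dd\mathfrak m$ is closable on $C_b^1$, and the domain $W^{1,2}(\mathfrak m)$ of the closure contains the bounded Lipschitz functions. The associated semigroup is the $\EVI_0$ gradient flow of $\ent(\cdot|\mathfrak m)$. In particular it satisfies \eqref{eq:C} and \eqref{eq:A} with $K=0$ for measures with bounded density with respect to $\mathfrak m$.

\subsection{Random blocks}
Let $\Pi$ be log-concave and $\gamma\sim\Pi$. In the one-sided case put $\xi_n=(x_1,\dots,x_n)$ and $O_n=\R^n$. In the two-sided case label $\gamma$ so that $x_0<0\le x_1$, choose $j$ uniformly in $I_n=\{1-n,\dots,n\}$ independently of $\gamma$, and put
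\[
\xi_n=(x_{j+i})_{|i|\le2n},\qquad O_n=\{(y_i)_{|i|\le2n}:y_{-n}<0<y_n\}.
\]
Let $m_n$ be the law of $\xi_n$. Almost surely, the blocks of $4n+1$ consecutive points that lie in $O_n$ are exactly those centered in $I_n$. Hence
\begin{equation}\label{eq:mn}
m_n=\lambda_n,\qquad\text{respectively}\qquad m_n=\frac1{2n}\lambda_{4n+1}|_{O_n}.
\end{equation}
As $O_n$ is convex, $m_n$ is log-concave. Denote its Dirichlet form by $\cE_n$ and its semigroups by $T_{n,t}$ and $H_{n,t}$.

In the two-sided case $\xi_n$ contains $x_{-n},\dots,x_n$. So in both cases, for each $F\in\cC$, the values of $F$ and $|\nabla F|$ at $\xi_n$ and at $\gamma$ agree with probability tending to one. In particular $l_\#m_n\to\Pi$. Put $J_nw(\gamma)=\E[w(\xi_n)\,|\,\gamma]$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] For $w\in C_c^1(O_n)$ we have $\cE(J_nw)\le\cE_n(w)$.
\item[(b)] For every $R\ge1$ there are $\theta_n\in C_c^\infty(O_n)$ with $0\le\theta_n\le1$ and
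\[
\int\big(1-\theta_n+|\nabla\theta_n|^2\big)\dd m_n\to0,
\]
supported in $\{y_n>2R\}$ and, in the two-sided case, also in $\{y_{-n}<-2R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty]$.

(a) In the two-sided case,
\begin{equation}\label{eq:J}
J_nw(\gamma)=\frac1{2n}\sum_yw(y),
\end{equation}
where $y$ runs over all blocks of $4n+1$ consecutive points of $\gamma$. This formula makes sense for every configuration, and at most $2n$ blocks lie in $O_n$. So $J_nw\in\cC$, and $|\nabla J_nw|^2\le J_n|\nabla w|^2$ by convexity.

In the one-sided case let $w$ be supported in $(-a,a)^n$. For $r>a$ put
\[
F_r=\sum_iw(x_{i+1},\dots,x_{i+n})\,\psi(-r-x_i),
\]
with $x_i=-\infty$ if the block has no predecessor. At most one term is nonzero, so $F_r\in\cC$, with bounds independent of $r$. On $\{x_1>-r\}$, the function $F_r$ and its gradient agree with $w(x_1,\dots,x_n)$ and its gradient. Let $r\to\infty$ and use lower semicontinuity.

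(b) Take $\psi(y_n-2R)$, respectively $\psi(y_n-2R)\psi(-y_{-n}-2R)$. The gradient is bounded uniformly in $n$. The function is locally equal to $1$ outside a set whose $m_n$-measure is at most $\Pi(x_n\le2R+2)$, respectively $\lambda_1([-2R-2,2R+2])/2n$. Both bounds tend to zero. Finally, multiply by a sufficiently wide cut-off at infinity.
\end{proof}

For $\alpha>0$ let $G_\alpha$ be the resolvent of $\cE$, and put
\begin{equation}\label{eq:var}
r(f)=\ip{f,G_\alpha f}=\sup_u\big\{2\ip{f,u}-\alpha\|u\|^2-\cE(u)\big\}.
\end{equation}
By the definition of $\cE$, the supremum does not change if we restrict to $u\in\cC$ and replace $\cE(u)$ by $\int|\nabla u|^2\dd\Pi$. Define $r_n(f)$ in the same way from $m_n$ and $\cE_n$.

\begin{proposition}\label{prop:mosco}
For $f,F\in\cC$ and $\alpha,t>0$ we have $r_n(f)\to r(f)$ and $\int f\,T_{n,t}F\dd m_n\to\int f\,T_tF\dd\Pi$.
\end{proposition}

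\begin{proof}
Testing with a fixed $u\in\cC$ gives $\liminf r_n(f)\ge r(f)$. Conversely, choose $u_n\in C_b^1$ attaining $r_n(f)$ up to $1/n$. By truncation we may take them uniformly bounded, and their energies are bounded. Put $U_n=J_n(\theta_nu_n)$. Jensen's inequality and Lemma \ref{lem:blocks} give
\[
\|U_n\|_{L^2(\Pi)}\le\|u_n\|_{L^2(m_n)},\qquad\cE(U_n)\le\cE_n(\theta_nu_n)\le\cE_n(u_n)+o(1).
\]
Moreover $\int fU_n\dd\Pi=\E[f(\gamma)(\theta_nu_n)(\xi_n)]=\int fu_n\dd m_n+o(1)$. Hence $r(f)\ge\limsup r_n(f)$.

The numbers $r_n(f)$ and $r(f)$ are the integrals of $(\alpha+x)^{-1}$ against the spectral measures of $f$, which have bounded mass. As $\alpha$ varies, these functions span a dense subspace of $C_0([0,\infty))$. So the integrals of $e^{-tx}$ converge as well, and polarization finishes the proof.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
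We check the hypotheses of Proposition \ref{prop:reduce}. Let $\mu=h\Pi$ and $\sigma=g\Pi\in D(\ent)$ be at finite distance. Let $(\gamma,\eta)$ be an optimal coupling, with points $(x_i)$ and $(y_i)$ labeled as above. An optimal matching is increasing, since uncrossing two pairs strictly lowers the cost. Thus
\[
\dcs^2(\gamma,\eta)=\sum_i|x_i-y_{i+\tau}|^2
\]
for a random integer $\tau$, which is $0$ in the one-sided case.

In the two-sided case let $j$ be uniform in $I_n$ and independent of $(\gamma,\eta)$. Define $j'\in I_n$ by $j'\equiv j+\tau$ modulo $2n$. Then $j'$ is also uniform and independent of $(\gamma,\eta)$. Let $\xi_n$ and $\xi_n'$ be the blocks of $\gamma$ and $\eta$ centered at $j$ and $j'$, and put
\[
A_n=\{j'=j+\tau,\ h(\gamma)\le n,\ g(\eta)\le n\}.
\]
In the one-sided case take the first $n$ points and omit $j,j'$ throughout. The probability $a_n$ of $A_n$ tends to $1$.

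Let $\mu_n$ and $\sigma_n$ be the laws of $\xi_n$ and $\xi_n'$ conditioned on $A_n$. Their densities with respect to $m_n$ are at most $n/a_n$. Since $|\xi_n-\xi_n'|\le\dcs(\gamma,\eta)$ on $A_n$,
\begin{equation}\label{eq:limsup1}
W_2^2(\mu_n,\sigma_n)\le a_n^{-1}W_2^2(\mu,\sigma).
\end{equation}
Conditioned on $A_n$, the pair $(\eta,j')$ has density at most $g/a_n$ with respect to the product of $\Pi$ and the uniform law. As $\log g\in L^1(\sigma)$, we obtain
\begin{equation}\label{eq:limsup2}
\ent(\sigma_n|m_n)\le\E\big[\log(g(\eta)/a_n)\,\big|\,A_n\big]\longrightarrow\ent(\sigma).
\end{equation}

For $F\in\cC$ we have $\int F\dd H_{n,t}\mu_n=\int h\,J_n(T_{n,t}F)\dd\Pi+o(1)$. Replacing $h$ by $f\in\cC$ changes the last integral by at most $\|F\|_\infty\|h-f\|_1$ and turns it into $\int f\,T_{n,t}F\dd m_n+o(1)$. By Proposition \ref{prop:mosco}, $l_\#H_{n,t}\mu_n\to H_t\mu$ weakly. In the same way $l_\#H_{n,t}\sigma_n\to H_t\sigma$ and $l_\#\sigma_n\to\sigma$.

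Now write down \eqref{eq:C} and \eqref{eq:A} for $m_n,\mu_n,\sigma_n$. Pushing forward by the $1$-Lipschitz map $l$ does not increase the left sides. Lower semicontinuity on the left, and \eqref{eq:limsup1} and \eqref{eq:limsup2} on the right, give \eqref{eq:C} and \eqref{eq:A} on $\cs$ with $K=0$.
\end{proof}

\section{Dyson Brownian motion}\label{sec:dyson}

The Gaussian $\beta$-ensemble has density proportional to $\prod_{i<j}|z_i-z_j|^\beta e^{-\beta N\sum z_i^2/4}$. Put $x_i=Nz_i/\pi$ in the bulk and $x_i=N^{2/3}(z_i+2)$ at the edge. The ordered points have law $\Pi^N\propto e^{-U_N}\mathrm dx$ on $\WW_N$, where
\[
U_N(x)=\sum_iV_N(x_i)-\beta\log\Lambda(x),\qquad\Lambda(x)=\prod_{i<j}(x_j-x_i),
\]
and $V_N''$ is a constant $\omega_N\to0$. The $N$-particle Dyson Brownian motion is the diffusion associated with $\int|\nabla u|^2\dd\Pi^N$. We call its semigroup $T_t^N$.

We use three known facts about the equilibrium measures, valid for all $\beta>0$.
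\begin{enumerate}
\item[(S1)] At the edge, for each $k$ the lowest $k$ points converge in law to those of the one-sided process $\Airy_\beta$ \cite{RRV}. We orient this process so that its points tend to $+\infty$.
\item[(S2)] In the bulk, $l_\#\Pi^N$ converges weakly to $\Sine_\beta$, which is two-sided and has unit intensity \cite{VV}. So does the circular $\beta$-ensemble of $N$ points on $\R/N\mathbb Z$, extended periodically \cite{KS,Na}.
\item[(S3)] Let $s_N$ and $s$ be the Stieltjes transforms of $\frac1N\sum\delta_{z_i}$ and of the semicircle law. Then $\E|s_N-s|(E+i\eta)\le C/(N\eta)$ for $|E|\le2$ and $0<\eta\le\eta_0$ \cite[Thm.~1.1]{BMP}.
\end{enumerate}
Put $\kappa_R=\sum_i(R^2+x_i^2)^{-1}$. This equals $\pi R^{-1}\operatorname{Im}s_N(i\pi R/N)$ in the bulk and $N^{1/3}R^{-1}\operatorname{Im}s_N(-2+iRN^{-2/3})$ at the edge. Since $s$ is bounded and $\operatorname{Im}s(-2+i\eta)\le C\sqrt\eta$, (S3) gives in both cases
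\begin{equation}\label{eq:tail}
\limsup_{N\to\infty}\int\kappa_R\dd\Pi^N\le CR^{-1/2}\qquad(R\ge1).
\end{equation}
For the rest of this section, $\Pi$ is $\Sine_\beta$ or $\Airy_\beta$.

\subsection{Log-concavity}
For a bounded open interval $B$ and $\Phi\in C(\overline B)$, let $\rho_{k,\Phi}$ be the law of $k$ points in $B$ with density proportional to $|\Lambda|^\beta e^{-\sum\Phi(x_i)}$.

\begin{lemma}\label{lem:local}
For all but countably many intervals $B=(-r,r)$, one can couple $\gamma\sim\Pi$ with a random $\Phi\in C(\overline B)$ so that, given $\gamma_{B^c}$, $k=\gamma(B)$ and $\Phi$, the law of $\gamma_B$ is $\rho_{k,\Phi}$.
\end{lemma}

\begin{proof}
Take $B$ with $\gamma(\partial B)=0$ almost surely. Under $\Pi^N$ the statement holds with
\[
\Phi_N=V_N-\beta\sum_{y\in\gamma_{B^c}}\log|\cdot-y|+\mathrm{const}.
\]
We normalize $\Phi_N(0)=0$ and set $\Phi_N=0$ if $k=0$. Let $\delta$ be the distance from the points of $\gamma$ to $\partial B$. By weak convergence, $k$ and $1/\delta$ are tight. By \eqref{eq:tail}, so is $\sup_B|\Phi_N''|\le\omega_N+C(1+\delta^{-2})\kappa_1$.

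Fix $M$ and $\eps$. As $|\Phi'(0)|\to\infty$, the $\rho_{k,\Phi}$-probability of finding a point within distance $\eps$ of $\partial B$ tends to $1$, uniformly over $1\le k\le M$ and $|\Phi''|\le M$. Since $1/\delta$ is tight, $\Phi_N'(0)$ must be tight too.

Hence $(\gamma,\Phi_N)$ converges in law in $\cs\times C(\overline B)$ along a subsequence. For bounded continuous $F$ and $G$, the identity
\[
\E\big[(F(\gamma_B)-\rho_{k,\Phi_N}(F))\,G(\gamma_{B^c},k,\Phi_N)\big]=0
\]
passes to the limit, because $\rho_{k,\Phi}$ is continuous in $\Phi$ and $\gamma(\partial B)=0$.
\end{proof}

\begin{proposition}\label{prop:lc}
Every $\lambda_k$ has a density $\Lambda^\beta e^{-U_0}$ on $\WW_k$, where $U_0:\R^k\to(-\infty,\infty]$ is convex and lower semicontinuous. In particular $\Pi$ is log-concave.
\end{proposition}

\begin{proof}
We use Pr\'ekopa's theorem \cite{Pr}: marginals of log-concave functions are log-concave. We also use Borell's theorem \cite{Bo}: an absolutely continuous Radon measure $\lambda$ on an open convex set has a log-concave density if and only if $\lambda((1-s)A+sA')\ge\lambda(A)^{1-s}\lambda(A')^s$ for all compact $A,A'$ and $s\in(0,1)$. This inequality is preserved under vague limits. By Lemma \ref{lem:local}, $\lambda_k$ is absolutely continuous. So it suffices to exhibit $\Lambda^{-\beta}\lambda_k$ as a vague limit on $\WW_k$ of measures with log-concave densities.

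At the edge, let $\lambda_k^N$ be the law of the lowest $k$ points under $\Pi^N$. The function $e^{-U_N}\Lambda(x_1,\dots,x_k)^{-\beta}$ is log-concave on $\WW_N$. Hence $\Lambda^{-\beta}\lambda_k^N$ has a log-concave density, and it converges by (S1).

In the bulk, let $\lambda_k^N$ be the block intensity of the periodic circular ensemble. For $k=N$ its density is proportional to $\prod_{i<j}S_N(x_j-x_i)^\beta$ on the convex set $\{x_1<\dots<x_N<x_1+N\}$, where $S_N(x)=\frac N\pi\sin\frac{\pi x}N$. The function $S_N$ is log-concave on $(0,N)$. For $k<N$, $\lambda_k^N$ is the marginal on the first $k$ coordinates. Hence
\[
\prod_{i<j\le k}S_N(x_j-x_i)^{-\beta}\,\lambda_k^N
\]
has a log-concave density. Since $S_N(x)\to x$ locally uniformly, it remains to show that $\lambda_k^N\to\lambda_k$ vaguely.

For $w\in C_c(\R^k)$, the sum of $w$ over all blocks is vaguely continuous and bounded by $C\gamma(B)$ for an interval $B$. By (S2), the variables $\gamma(B)$ converge in law and have the same mean as their limit. They are therefore uniformly integrable, which gives the convergence.
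\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyson}(i) and Corollary \ref{cor:convex}]
Suppose that $F_j\in\cC$ satisfy $F_j\to0$ and $\nabla F_j\to v$ in $L^2(\Pi)$. Along a subsequence, the same holds under almost every conditional law $\rho_{k,\Phi}$ of Lemma \ref{lem:local}. These laws have positive continuous densities on $B^k\cap\WW_k$, so $v$ vanishes at the points in $B$. Letting $B\uparrow\R$ proves closability.

Proposition \ref{prop:lc} and Theorem \ref{thm:lc} give $\EVI_0$ on $\overline{D(\ent)}$, and this set equals $\cP_e$ by Lemmas \ref{lem:local} and \ref{lem:dense}. The corollary follows from Proposition \ref{prop:reduce}, since a geodesic starting in $D(\ent)$ lies in $\cP_e$.
\end{proof}

\subsection{Convergence of the finite systems}
For a vector field $b$ on $\WW_k$ put
\[
q(b)=\|Db\|_{HS}^2+\beta\sum_{i<j}\frac{(b_i-b_j)^2}{(y_i-y_j)^2}.
\]
The following form of Bochner's inequality is proved in the Appendix.

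\begin{lemma}\label{lem:bochner}
Let $\mathfrak m=\Lambda^\beta e^{-U_0}\mathrm dy$ be a probability measure on $\WW_k$, with $U_0$ convex and lower semicontinuous. Let $f$ be bounded and $\alpha L$-Lipschitz, and let $u$ be its $\alpha$-resolvent with respect to $\mathfrak m$. For every $\eps>0$ there is a smooth field $b$ on $\WW_k$ such that $|b|\le L+1$, $q(b)$ is bounded, and, in $L^2(\mathfrak m)$,
\[
\|b-\nabla u\|\le\eps,\qquad\|q(b)^{1/2}\|\le\|f-\alpha u\|+\eps .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dyson}(ii)]
Let $f\in\cC$, and define $r^N(f)$ as in \eqref{eq:var} from $\Pi^N$. Testing with elements of $\cC$ gives $\liminf r^N(f)\ge r(f)$. For the reverse bound we construct an almost optimal vector field in the dual problem.

\emph{Step 1: the vector field.} Let $R\ge1$ be such that $f$ depends only on the points in $[-R,R]$. Take $\theta_n$ from Lemma \ref{lem:blocks}(b), and let $u_n$ be the $\alpha$-resolvent of $f$ with respect to $m_n$. By \eqref{eq:mn} and Proposition \ref{prop:lc}, Lemma \ref{lem:bochner} applies to $m_n$. It gives a field $b$ for $\eps=1/n$, with $L$ independent of $n$.

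Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and write $\chi_i=\chi(x_i/R)$. To a block $y$ of $x\in\WW_N$ we associate the vector $a^y\in\R^N$ with components $\theta_n(y)\chi_ib_i(y)$ at the points of the block, and $0$ elsewhere. Put $v=J_n(a^y)$. Here $J_n$ means \eqref{eq:J} in the bulk, and evaluation at the lowest block at the edge.

A block that contributes to $v$ contains all points in $[-2R,2R]$, and the contributing blocks have total weight at most one. If $w$ is bounded, continuous on the open chamber and zero off $\operatorname{supp}\theta_n$, then (S1) and (S2) give
\begin{equation}\label{eq:JN}
\int J_nw\dd\Pi^N\to\int w\dd m_n\qquad(N\to\infty).
\end{equation}

For a pair of points with $\chi_i\ge\chi_j$ write
\[
a_i^y-a_j^y=\theta_n\chi_j(b_i-b_j)+\theta_n(\chi_i-\chi_j)b_i .
\]
The first term is present only if both points are in the block. The second is present only if $|x_i|\le2R$, and then $(\chi_i-\chi_j)^2/(x_i-x_j)^2\le C/(R^2+x_j^2)$. Together with the product rule this yields
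\[
q(a^y)^{1/2}\le\theta_n\,q(b)^{1/2}+C\big(|\nabla\theta_n|+R^{-1}+\kappa_R^{1/2}\big),
\]
with $C$ independent of $n,N,R$. In particular $q(v)$ is bounded for fixed $N$. Convexity of $q$, \eqref{eq:tail} and \eqref{eq:JN} now give
\begin{equation}\label{eq:qv}
\limsup_N\Big(\int q(v)\dd\Pi^N\Big)^{1/2}\le\|f-\alpha u_n\|_{L^2(m_n)}+o_n(1)+CR^{-1/4},
\end{equation}
where $o_n(1)\to0$ as $n\to\infty$ for fixed $R$. In the same way,
\begin{equation}\label{eq:v}
\begin{split}
\limsup_N\int|v|^2\dd\Pi^N&\le\cE_n(u_n)+o_n(1),\\
\lim_N\int\nabla f\cdot v\dd\Pi^N&=\cE_n(f,u_n)+o_n(1)=\ip{f,f-\alpha u_n}_{L^2(m_n)}+o_n(1).
\end{split}
\end{equation}

\emph{Step 2: its divergence.} Let $\dv_NZ=\dv Z-\nabla U_N\cdot Z$. The density of $\Pi^N$ vanishes on the walls of $\WW_N$ and has Gaussian tails. So there are cut-offs $\zeta\to1$ in $C_c^\infty(\WW_N)$ with $\int|\nabla\zeta|\dd\Pi^N\to0$. It follows that $\int\dv_NZ\dd\Pi^N=0$ for every $C^1$ field such that $Z$ and $\dv_NZ$ are bounded.

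The function
\[
h=\dv_Nv=\dv v-\sum_iV_N'(x_i)v_i+\beta\sum_{i<j}\frac{v_j-v_i}{x_j-x_i}
\]
is bounded, because $q(v)$ is bounded and $v_i=0$ for $|x_i|\ge2R$. A direct computation gives
\[
\dv_N\big(hv-(Dv)v\big)=h^2-\operatorname{tr}\big((Dv)^2\big)-D^2U_N(v,v).
\]
Integrating, we find
\begin{equation}\label{eq:h}
\int h^2\dd\Pi^N\le\int\big(q(v)+\omega_N|v|^2\big)\dd\Pi^N .
\end{equation}

\emph{Step 3: conclusion.} For $w\in C_b^1$ we have $\ip{f,w}=\ip{f+h,w}+\ip{v,\nabla w}$ in $L^2(\Pi^N)$. By Young's inequality,
\[
r^N(f)\le\alpha^{-1}\|f+h\|^2+\|v\|^2=\alpha^{-1}\big(\|f\|^2-2\ip{\nabla f,v}+\|h\|^2\big)+\|v\|^2 .
\]
Insert \eqref{eq:qv}, \eqref{eq:v} and \eqref{eq:h}. In $L^2(m_n)$ we have $\|f\|^2-2\ip{f,f-\alpha u_n}+\|f-\alpha u_n\|^2=\alpha^2\|u_n\|^2$ and $\alpha\|u_n\|^2+\cE_n(u_n)=r_n(f)$. Therefore
\[
\limsup_Nr^N(f)\le r_n(f)+o_n(1)+CR^{-1/4}.
\]
Let $n\to\infty$ and then $R\to\infty$. By Proposition \ref{prop:mosco}, $r^N(f)\to r(f)$. As in the proof of that proposition, $\int f\,T_t^NF\dd\Pi^N\to\int f\,T_tF\dd\Pi$ for $f,F\in\cC$.

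Expanding the square gives $\|T_t^NF-f\|_{L^2(\Pi^N)}\to\|T_tF-f\|_{L^2(\Pi)}$. Since $\cC$ is a dense algebra of bounded functions and the semigroups are contractions, induction shows that $\int F_0T^N_{t_1}(F_1\cdots T^N_{t_p}F_p)\dd\Pi^N$ converges to the same expression for $T_t$ and $\Pi$, for all $F_i\in\cC$. This is the claim.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $\mu$ be at finite distance from $\sigma\in D(\ent)$. Let $(\gamma,\eta)$ be an optimal coupling, with optimal matching $(x_i,y_i)_i$. Fix one of the balls $B$ and $\eps>0$. For $y_i\in B$, put $a_i=x_i$ if $x_i\in B$, and $a_i=y_i$ otherwise. Replace each such $y_i$, independently, by a point sampled from $m$ normalized on $B\cap B(a_i,\eps/\sqrt{\eta(B)})$.

The resulting configuration $\zeta$ satisfies $\zeta_{B^c}=\eta_{B^c}$ and $\zeta(B)=\eta(B)$. By the hypothesis and $\sigma\ll\Pi$, its law has a density $h$ with respect to $\Pi$. Moreover,
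\[
\dcs(\zeta,\gamma)\le\eps+\Big(\sum_{(x_i,y_i)\notin B\times B}d^2(x_i,y_i)\Big)^{1/2},
\]
which is small in $L^2$ for large $B$ and small $\eps$.

Finally put $\zeta_M=\zeta$ if $h(\zeta)\le M$, and $\zeta_M=\eta$ otherwise. The law of $\zeta_M$ is at most $M\Pi+\sigma$, so it has finite entropy. By dominated convergence, $\E\dcs^2(\zeta_M,\gamma)\to\E\dcs^2(\zeta,\gamma)$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bochner}]
\emph{Step 1: the estimate for $\nabla u$.} Let $w_\delta$ equal $-\beta\log$ on $[\delta,\infty)$, and its second order Taylor polynomial at $\delta$ on $(-\infty,\delta]$. Let $U_0^\delta$ be the Moreau--Yosida approximation of $U_0$. The functions $U^\delta=U_0^\delta+\sum_{i<j}w_\delta(y_j-y_i)$ are convex and $C^{1,1}$ on $\R^k$. As $\delta\downarrow0$ they increase to the potential of $\mathfrak m$, which is coercive. So the measures $\mathfrak m^\delta=e^{-U^\delta}\mathrm dy$ are finite for small $\delta$, and they decrease to $\mathfrak m$.

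Let $u^\delta$ be the $\alpha$-resolvent of $f$ for $\Delta-\nabla U^\delta\cdot\nabla$. Then $|u^\delta|\le\|f\|_\infty/\alpha$, and $|\nabla u^\delta|\le L$ by synchronous coupling. The integrated Bochner identity holds on $C_c^\infty$, which is a core since the drift is Lipschitz. As $U_0^\delta$ is convex, it gives
\[
\int\Big[\|D^2u^\delta\|_{HS}^2+\sum_{i<j}w_\delta''(y_j-y_i)(\partial_iu^\delta-\partial_ju^\delta)^2\Big]\dd\mathfrak m^\delta\le\int(f-\alpha u^\delta)^2\dd\mathfrak m^\delta .
\]
Every locally uniform limit point of $u^\delta$ solves the resolvent equation for $\mathfrak m$ weakly, so $u^\delta\to u$ on the support of $\mathfrak m$. Since $\mathfrak m\le\mathfrak m^\delta$, the functions $\partial_iu^\delta$ are bounded in $W^{1,2}(\mathfrak m)$. Weak lower semicontinuity and $w_\delta''(r)\uparrow\beta r^{-2}$ now give
\[
\partial_iu\in W^{1,2}(\mathfrak m),\qquad|\nabla u|\le L,\qquad\int q(\nabla u)\dd\mathfrak m\le\|f-\alpha u\|^2 .
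\]

\emph{Step 2: smoothing.} It remains to approximate $\nabla u$ in the norm $\|b\|_*^2=\int(|b|^2+q(b))\dd\mathfrak m$. Describe a field by $b_1$ and the differences $w_i=b_{i+1}-b_i$, and put $g_i=y_{i+1}-y_i$. Every quotient $(b_j-b_i)/(y_j-y_i)$ is a convex combination of the quotients $w_p/g_p$. So $\|b\|_*$ is equivalent to
\[
\|b_1\|_{W^{1,2}}+\sum_i\big(\|w_i\|_{W^{1,2}}+\|w_i/g_i\|_{L^2}\big).
\]
The component $b_1$ can be approximated by functions in $C_c^\infty$. For $w=w_i$ and $g=g_i$ put $S_M(w)=Mg\tanh z$, where $z=w/(Mg)$. Then $|S_M(w)/g|\le\min(M,|w/g|)$ and
\[
\nabla S_M(w)=\tanh'(z)\nabla w+M(\tanh z-z\tanh'z)\nabla g .
\]
The last term is bounded both by $CM$ and by $C|w/g|\min(1,z^2)$.

By dominated convergence, $S_M(w)\to w$ in the required norm as $M\to\infty$. Similarly, for fixed $M$, $S_M(w^j)\to S_M(w)$ in that norm if $w^j\in C_c^\infty$ converge to $w$ in $W^{1,2}(\mathfrak m)$ and almost everywhere. We thus obtain smooth fields $b^j$ on $\WW_k$, each with bounded $q(b^j)$, such that $\|b^j-\nabla u\|_*\to0$.

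Finally, multiply $b^j$ by $\zeta(|b^j|)$, where $\zeta$ is smooth with values in $[0,1]$, equals $1$ on $[0,L+\frac12]$ and vanishes on $[L+1,\infty)$. This enforces the bound $L+1$. It preserves the convergence, because $|\nabla u|\le L$.
\end{proof}

\end{document}
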